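\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathbf M}
\newcommand{\g}{\mathbf g}
\newcommand{\m}{\mathbf m}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\T}{\mathbf T}
\newcommand{\V}{\mathbf V}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lb}{\underline L}
\newcommand{\chib}{\underline\chi}
\newcommand{\chih}{\hat\chi}
\newcommand{\chibh}{\underline{\hat\chi}}
\newcommand{\thb}{\underline\theta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
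\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Kirchhoff--Sobolev formula from the Gauss lemma]
{A short proof of the Kirchhoff--Sobolev formula\\ from the Gauss lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Klainerman--Rodnianski representation formula for tensorial wave equations on a $3+1$ dimensional Lorentz manifold, including the geometric expression for its error term. The proof consists of one application of the Euclidean divergence theorem and one pointwise computation. It uses no optical function, no distributions and no asymptotics of Ricci coefficients at the vertex, and it quotes no null structure equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the representation formula of Klainerman and Rodnianski \cite{KR} for the equation
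\begin{equation}\label{eq:wave}
\Box_\g\Psi=\F,\qquad \Box_\g=\g^{\mu\nu}\D_\mu\D_\nu ,
\end{equation}
where $\Psi$ and $\F$ are tensorfields on a smooth Lorentz manifold $(\M,\g)$ of dimension $3+1$. The model is the scalar equation for the Minkowski metric $\m=\operatorname{diag}(-1,1,1,1)$. If $\psi$ has zero data on $\{t=-t_0\}$, Kirchhoff's formula reads
\begin{equation}\label{eq:kirchhoff}
4\pi\psi(0)=-\int_{|y|\le t_0}(\Box\psi)(-|y|,y)\,\frac{dy}{|y|}.
\end{equation}

There are two classical ways of carrying \eqref{eq:kirchhoff} over to a curved space-time. Hadamard's method \cite{Ha,Fr} solves an infinite sequence of transport equations in a geodesically convex set and leads to an exact fundamental solution. Sobolev \cite{So} and Choquet-Bruhat \cite{Br} solve only one, and accept an error which contains the unknown. The theorem of \cite{KR} gives the second approach the covariant form
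\begin{equation}\label{eq:main}
4\pi\,\g(\Psi(p),\J_p)=-\int_{\NN}\g(\A,\F)+\int_{\NN}\g(\EE,\Psi).
\end{equation}
Here $\NN$ is the past null cone of $p$, $\J_p$ is a tensor at $p$, and $\A$ is the curved analogue of $\J_p/|y|$. The error $\EE$ is an explicit expression in $\A$, the geometry of $\NN$ and the curvature along $\NN$, and no convexity is assumed. These two features are used in the breakdown criterion of \cite{KR2}.

The proof in \cite{KR} embeds $\NN$ in the level sets of an optical function $u$ and applies $\Box_\g$ to the distribution $\A\delta(u)$. The simplest proof known to us is that of Shao \cite{Sh}; see also Wang \cite[\S9]{Wa}. It dispenses with $u$ by foliating $\NN$ and integrating by parts along the leaves and the generators. Both proofs take a null structure equation from \cite{CK}. Both also integrate by parts with objects that are singular at $p$, and must recover $\Psi(p)$ from a boundary term, using the asymptotics of null expansions and area elements at the vertex.

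We do the integration with objects that are smooth at $p$, and use a null frame only to identify the result. There are three steps.
\begin{enumerate}
\item In normal coordinates $\A=s^{-1}\U$, where $s$ is the affine parameter and $\U$ is $|\det\g|^{-1/4}$ times the parallel transport of $\J_p$. The field $\U$ is smooth near the whole cone, vertex included.
\item By the Gauss lemma, the radial component of the Green current of $\U$ and $\Psi$ is an exact radial derivative. This is all that the proof of the flat formula \eqref{eq:kirchhoff} needs, and it gives \eqref{eq:main} with $\EE=s^{-1}\Box_\g\U$.
\item Differentiating the transport equation of $\U$ once, we find that $s^{-1}\Box_\g\U$ is the error term of \cite{KR}.
\end{enumerate}
The analysis at the vertex is thus reduced to the continuity of smooth functions. We also see at once that $\EE$ is integrable and independent of the null frame. Unlike \cite{Sh}, we use a neighborhood of the cone, but it may be arbitrarily thin and it requires no additional hypothesis.

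Several of the ingredients are classical. The field $\U$ is Hadamard's first coefficient, and a footnote in \cite{KR} observes that the leading terms of the two parametrices agree. In a convex set, the outcome of step (2) is the first step of Hadamard's construction, see \cite[Ch.~4]{Fr}. Moncrief \cite{Mo} derived from that construction an integral equation supported on the cone, and his observation was the starting point of \cite{KR}. Reduction to constant coefficients by the Gauss lemma appears in \cite[\S17.4]{Ho}, and lifting by the exponential map is used in \cite{Be}. What we add is the direct argument for step (2) and the computation in step (3), which together give the full theorem.

\section{Definitions and main formula}

\subsection{The null cone}
Fix a spacelike hypersurface $\Sigma$, a point $p$ to its future and a future unit timelike vector $\T_p$. An orthonormal basis beginning with $\T_p$ identifies $T_p\M$ with $(\mathbb R^{1+3},\m)$, with coordinates $x=(t,y)$. The past null geodesics from $p$ are
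$$
\gamma_\omega(s)=\exp_p(-s,s\omega),\qquad \omega\in\mathbb S^2 .
$$
We put $L=\dot\gamma_\omega$, so that $\g(L,\T_p)=1$ at $p$. Our only assumption is the following.

\medskip
\noindent{\bf A.} {\it There is a smooth function $s_*>0$ on $\mathbb S^2$ such that $\gamma_\omega(s_*(\omega))\in\Sigma$ and $\gamma_\omega$ has no point conjugate to $p$ for $0<s\le s_*(\omega)$.}
\medskip

This follows from the assumptions {\bf A1}, {\bf A2} of \cite{KR}. By the first, each $\gamma_\omega$ meets $\Sigma$ exactly once. The intersection is transversal because $\Sigma$ is spacelike, so $s_*$ is smooth. By the second, the cone stays regular past $\Sigma$, which excludes conjugate points.\footnote{Conjugate points correspond to critical points of $\exp_p$. By the Gauss lemma, the kernel of $d\exp_p$ at a null vector is tangent to the null cone of $T_p\M$. So they are also the points where $(s,\omega)\mapsto\gamma_\omega(s)$ fails to be an immersion.}

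Let $\NN$ be the null hypersurface parametrized by $\gamma_\omega(s)$, $0<s\le s_*(\omega)$. Integrals over $\NN$ are taken with respect to $ds\,da_s$, where $da_s$ is the area element of the level surfaces of $s$. This is the measure written $\delta(u)$ in \cite{KR}.

\subsection{Null frames}
A \emph{null conjugate} is a smooth null vectorfield $\Lb$ along $\NN$ with $\g(L,\Lb)=-2$. The standard choice, that of the geodesic foliation, is orthogonal to the level surfaces of $s$. Vectors orthogonal to $L$ and $\Lb$ are tangent to $\NN$ and are called horizontal. Let $e_1,e_2$ be a local orthonormal horizontal frame and write $\D_a=\D_{e_a}$. With summation over repeated indices,
\begin{equation}\label{eq:inverse}
\g^{-1}=e_a\otimes e_a-\tfrac12\big(L\otimes\Lb+\Lb\otimes L\big).
\end{equation}
The null second fundamental forms and the torsion are
$$
\chi_{ab}=\g(\D_aL,e_b),\qquad \chib_{ab}=\g(\D_a\Lb,e_b),\qquad \zeta_a=\tfrac12\g(\D_aL,\Lb).
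$$
A hat denotes the traceless part, and $\zeta=\zeta_ae_a$. Let $\nabla_ae_b$ be the horizontal part of $\D_ae_b$. For a horizontal vectorfield $Z$ and a space-time tensorfield $\Phi$ along $\NN$, set
$$
\dv Z=\g(\D_aZ,e_a),\qquad \Delta\Phi=\D_a(\D_a\Phi)-\D_{\nabla_ae_a}\Phi .
$$
The curvature acts on tensors of any rank by $\R(Z,Z')=\D^2_{Z,Z'}-\D^2_{Z',Z}$, and $\R(Z_1,Z_2,Z,Z')=\g(Z_1,\R(Z,Z')Z_2)$. The \emph{mass aspect function} is
\begin{equation}\label{eq:mu}
\mu=2\dv\zeta+2|\zeta|^2-\chih\cdot\chibh+\kappa,
\end{equation}
where
$$
\kappa=\g(\R(\Lb,e_a)L,e_a)=\tfrac12\R(\Lb,L,\Lb,L)-\Ric(\Lb,L).
$$
The second expression for $\kappa$ follows from \eqref{eq:inverse}.

\subsection{Statement of the theorem}

\begin{theorem}[Klainerman--Rodnianski]\label{thm:main}
Assume {\bf A}, and let $\J_p$ be a $k$-tensor at $p$. The transport equation
\begin{equation}\label{eq:transport}
\D_L\A+\tfrac12\tr\chi\,\A=0,\qquad (s\A)|_{s=0}=\J_p,
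\end{equation}
has a unique solution along $\NN$. Let $\Psi$ be a smooth $k$-tensorfield which solves \eqref{eq:wave} and has zero Cauchy data on $\Sigma$. Then
$$
4\pi\,\g(\Psi(p),\J_p)=-\int_{\NN}\g(\A,\F)+\int_{\NN}\g(\EE,\Psi),
$$
where, for any null conjugate $\Lb$,
\begin{equation}\label{eq:error}
\EE=\Delta\A+2\zeta_a\D_a\A+\tfrac12\mu\,\A+\tfrac12\R(\Lb,L)\A .
\end{equation}
Moreover, $\EE$ does not depend on $\Lb$, and $s\A$ and $s\EE$ are bounded, so that both integrals converge absolutely.
\end{theorem}

In particular, $\EE$ is determined by $\J_p$, the geometry of $\NN$ and the curvature along $\NN$. For scalars the last term of \eqref{eq:error} is absent.

\begin{remark}
This is \cite[Theorem 3.11]{KR} for tensors of any rank, with three misprints corrected. The arXiv text has $\zeta_a$ in place of $2\zeta_a$. It also has the opposite sign in front of $\R(\Psi,\A,\Lb,L)$ and, in its form of \eqref{eq:mu}, in front of $\Ric(\Lb,L)$. The factor $2$ and our sign for $\R(\Psi,\A,\Lb,L)$ both occur in the computation preceding that theorem. Our $\mu$ is exactly the function defined there (see Remark \ref{rem:mu}), and is twice the one in \cite{Sh}.
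\end{remark}

\section{Derivation of the formula}

\subsection{Normal coordinates}
Let $\OO$ be the set of $x\in T_p\M$ such that $\exp_p$ is defined and nonsingular at every point of the segment $[0,x]$. It is open and star-shaped, and by {\bf A} it contains the flat cone
$$
K=\{(-|y|,y):y\in B\},\qquad B=\{r\omega:\ \omega\in\mathbb S^2,\ 0\le r\le s_*(\omega)\}.
$$
We pull back $\g$, $\Psi$ and $\F$ by $\exp_p$ and work in $\OO$ from now on. Then $\NN=K\setminus\{0\}$, and $s=|y|$ on $\NN$. Put
$$
X=x^\mu\pa_\mu,\qquad HZ=\D_ZX,\qquad \rho=|\det(\g_{\mu\nu})|^{1/2}.
$$
Thus $X=sL$ on $\NN$, and $\rho(0)=1$. The Gauss lemma states that
\begin{equation}\label{eq:gauss}
\g(X,\cdot)=\m(X,\cdot)\qquad\text{in }\OO .
\end{equation}
Hence $X$ is the $\g$-gradient of $\sigma=\frac12\m(x,x)$, and $\g(X,X)=2\sigma$. So $H$ is the Hessian of $\sigma$, and differentiation gives $\g(HZ,X)=\g(Z,X)$. Since also $\tr H=\rho^{-1}\pa_\mu(\rho x^\mu)$, we have in all of $\OO$
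\begin{equation}\label{eq:H}
H\ \text{is symmetric},\qquad HX=X,\qquad \tr H=4+X\log\rho .
\end{equation}

Let $\U$ be $\rho^{-1/2}$ times the parallel transport of $\J_p$ along the rays from the origin. It is smooth in $\OO$, equals $\J_p$ at $0$, and satisfies
\begin{equation}\label{eq:U}
\D_X\U=-\tfrac12(X\log\rho)\,\U=\big(2-\tfrac12\tr H\big)\U .
\end{equation}

\begin{lemma}\label{lem:cone}
On $\NN$ we have $\tr H=2+s\tr\chi$ and $ds\,da_s=\rho\,dy$. The unique solution of \eqref{eq:transport} is $\A=s^{-1}\U$.
\end{lemma}

\begin{proof}
By \eqref{eq:inverse} and \eqref{eq:H}, $\tr H=\g(He_a,e_a)-\g(HL,\Lb)=s\tr\chi+2$. Therefore $L\log(s\rho^{1/2})=\frac12\tr\chi$, and \eqref{eq:transport} says that $s\rho^{1/2}\A$ is the parallel transport of $\J_p$.

Let $v_1,v_2$ span the tangent plane of a level surface of $s$. By \eqref{eq:gauss}, for both $\g$ and $\m$ the vector $L$ is orthogonal to $L,v_1,v_2$ and has product $1$ with $\pa_t$. For both metrics, then, the Gram determinant of $(\pa_t,L,v_1,v_2)$ is minus that of $(v_1,v_2)$. So the two area elements have the same ratio $\rho$ as the two volume elements, that is, $da_s=\rho\,s^2d\omega$.
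\end{proof}

\subsection{Integration on the flat cone}
The following lemma does not involve $\g$. For $W^\mu=\m^{\mu\nu}\pa_\nu\phi$ it is Kirchhoff's formula.

\begin{lemma}\label{lem:flat}
Let $W$ be a smooth vectorfield and $\phi$ a smooth function near $K$, with $\m(X,W)=X\phi$. If $W$, $\phi$ and $\pa_t\phi$ vanish at the points of $K$ over $\pa B$, then
$$
\int_B(\pa_\mu W^\mu)(-|y|,y)\,\frac{dy}{|y|}=-4\pi\phi(0).
$$
\end{lemma}

\begin{proof}
Write $W=(w,v)$ with $v\in\mathbb R^3$, $y=r\omega$, and $\ov f(y)=f(-r,y)$. The hypothesis and its $t$-derivative are
$$
-tw+y\cdot v=X\phi,\qquad -t\,\pa_tw+y\cdot\pa_tv=w+(X+1)\pa_t\phi .
$$
Since $\ov{Xf}=r\pa_r\ov f$, on $t=-r$ they become
$$
\ov w=\pa_r\ov\phi-\omega\cdot\ov v,\qquad
r\big(\ov{\pa_tw}+\omega\cdot\ov{\pa_tv}\big)=\ov w+\pa_r\big(r\,\ov{\pa_t\phi}\big).
$$
By the chain rule, $\ov{\pa_\mu W^\mu}=\pa_i\ov v^{\,i}+\ov{\pa_tw}+\omega\cdot\ov{\pa_tv}$. Hence
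\begin{equation}\label{eq:divergence}
r^{-1}\,\ov{\pa_\mu W^\mu}=\pa_i\big(r^{-1}\ov v^{\,i}\big)+r^{-2}\pa_r\big(\ov\phi+r\,\ov{\pa_t\phi}\big).
\end{equation}
Integrate over $B\cap\{r\ge\epsilon\}$. There is no contribution from $\pa B$. The first term gives a flux of size $O(\epsilon)$ through $\{r=\epsilon\}$, and the second gives $-4\pi\phi(0)+O(\epsilon)$.
\end{proof}

\begin{proposition}\label{prop:representation}
Formula \eqref{eq:main} holds with $\EE=s^{-1}\Box_\g\U$.
\end{proposition}

\begin{proof}
Take
\begin{equation}\label{eq:current}
W^\mu=\rho\,\big(\g(\U,\D^\mu\Psi)-\g(\D^\mu\U,\Psi)\big),\qquad \phi=\rho\,\g(\U,\Psi).
\end{equation}
Then $\pa_\mu W^\mu=\rho\,\big(\g(\U,\F)-\g(\Box_\g\U,\Psi)\big)$ and $\phi(0)=\g(\Psi(p),\J_p)$. By \eqref{eq:gauss} and \eqref{eq:U},
$$
\m(X,W)=\g(X,W)=\rho\,X\big(\g(\U,\Psi)\big)-2\rho\,\g(\D_X\U,\Psi)=X\phi .
$$
As $\Psi$ and $\D\Psi$ vanish on $\Sigma$, Lemma \ref{lem:flat} applies. By Lemma \ref{lem:cone}, its conclusion is \eqref{eq:main}.
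\end{proof}

\subsection{The error term}
What remains is a computation at one point of $\NN$.

\begin{proposition}\label{prop:error}
For any null conjugate $\Lb$, the right hand side of \eqref{eq:error} equals $s^{-1}\Box_\g\U$.
\end{proposition}

\begin{proof}
We use the null pair $X=sL$, $Y=s^{-1}\Lb$, which may replace $L,\Lb$ in \eqref{eq:inverse}. Its expansions and torsion are
$$
\theta=s\tr\chi,\qquad \thb=s^{-1}\tr\chib,\qquad z_a=\tfrac12\g(\D_aX,Y)=\zeta_a-e_a(\log s).
$$
Taking products with $X$, $Y$ and $e_b$, we find
\begin{equation}\label{eq:frame}
\begin{aligned}
\D_aX&=s\chi_{ab}e_b-z_aX, &\qquad \D_ae_a&=\nabla_ae_a+\tfrac12\thb X+\tfrac12\theta Y,\\
\D_aY&=s^{-1}\chib_{ab}e_b+z_aY, & HY&=Y+2z+hX .
\end{aligned}
\end{equation}
The last identity uses \eqref{eq:H}. The function $h=-\frac12\g(HY,Y)$ will cancel.

By \eqref{eq:inverse} and \eqref{eq:frame},
$$
\Box_\g\U=\Delta\U-\tfrac12\thb\,\D_X\U-\tfrac12\theta\,\D_Y\U-\D^2_{Y,X}\U+\tfrac12\R(\Lb,L)\U .
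$$
Equation \eqref{eq:U} holds in the open set $\OO$, so we may differentiate it along $Y$. Since $\tr H=2+\theta$ on $\NN$,
$$
\D^2_{Y,X}\U=\D_Y(\D_X\U)-\D_{HY}\U
=-\tfrac12Y(\tr H)\,\U-\tfrac12\theta\,\D_Y\U-2\D_z\U-h\,\D_X\U .
$$
The terms in $\D_Y\U$ cancel. Using $\D_X\U=-\frac12(\theta-2)\U$, we obtain
\begin{equation}\label{eq:boxU}
\Box_\g\U=\Delta\U+2\D_z\U+\tfrac12\nu\,\U+\tfrac12\R(\Lb,L)\U,
\end{equation}
where $\nu=Y(\tr H)-(\theta-2)\big(h-\frac12\thb\big)$.

To compute $\nu$, note that $\D_YH$ is symmetric, so that
\begin{equation}\label{eq:YtrH}
Y(\tr H)=\g((\D_YH)e_a,e_a)-\g((\D_YH)X,Y).
\end{equation}
The definition of curvature gives $(\D_YH)e_a=(\D_aH)Y+\R(Y,e_a)X$, and differentiating $HX=X$ gives $(\D_YH)X=HY-H^2Y$. Hence, by \eqref{eq:frame},
\begin{align*}
\g((\D_YH)e_a,e_a)&=\g(\D_a(HY),e_a)-\g(\D_aY,\D_aX)+\kappa\\
&=\big(\thb+2\dv z+h\theta\big)-\big(\chi\cdot\chib+2|z|^2\big)+\kappa,\\
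\g((\D_YH)X,Y)&=\g(HY,Y)-\g(HY,HY)=2h-4|z|^2 .
\end{align*}
Subtracting, and using $\chi\cdot\chib=\chih\cdot\chibh+\frac12\theta\thb$, we get
$$
\nu=2\dv z+2|z|^2-\chih\cdot\chibh+\kappa .
$$

For the geodesic foliation $e_a(s)=0$, so $z=\zeta$ and $\nu=\mu$, and \eqref{eq:boxU} divided by $s$ is the assertion. For general $\Lb$, observe that $\Delta+2\D_z+\dv z+|z|^2$ is the operator $\Delta$ formed with $\D_a+z_a$ in place of $\D_a$. Since $(\D_a+z_a)(s\Phi)=s(\D_a+\zeta_a)\Phi$, this operator takes $\U=s\A$ to $s(\Delta+2\D_\zeta+\dv\zeta+|\zeta|^2)\A$, and the assertion follows again.
\end{proof}

The fields $s\A=\U$ and $s\EE=\Box_\g\U$ are smooth near the compact set $K$ and do not involve $\Lb$. Thus Lemma \ref{lem:cone} and Propositions \ref{prop:representation} and \ref{prop:error} prove Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:mu}
In \cite{KR}, $\mu$ is first defined by means of an optical function $u$ whose gradient extends $L$, as
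$$
\Lb(\tr\chi)+\tfrac12\tr\chi\tr\chib-h'\tr\chi,\qquad
h'=\tfrac12\g(\D_{\Lb}\Lb,L)=-\tfrac12\g(\D_{\Lb}L,\Lb).
$$
This agrees with \eqref{eq:mu}. Indeed, the Hessian $H'=\D L$ of $u$ satisfies $H'L=0$, $\tr H'=\tr\chi$ and $H'\Lb=2\zeta+h'L$. Evaluating \eqref{eq:YtrH} as above, with $H',L,\Lb$ in place of $H,X,Y$, gives
$$
\Lb(\tr\chi)=(2\dv\zeta+h'\tr\chi)-(\chi\cdot\chib+2|\zeta|^2)+\kappa+4|\zeta|^2,
$$
which is the required identity.
\end{remark}

\section{Vector bundles and general initial data}

\subsection{Sections of vector bundles}
Let $\Psi$ be a section of a vector bundle $\V$ with a connection $\mathcal D$, and suppose $\mathcal D^\mu\mathcal D_\mu\Psi=\F$. Take $\J_p$, $\U$ and $\A$ in the dual bundle, with the dual connection. Read $\g(\A,\Psi)$ as the duality pairing, and $\R(\Lb,L)\A$ as the curvature of the dual connection applied to $\A$. Section 3 used only the Leibniz rule for this pairing and the definition of curvature, so Theorem \ref{thm:main} holds with the same proof. For a connection compatible with a scalar product, this is the gauge covariant formula \cite[Theorem 4.1]{KR}.

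The systems $\Box_\g\Psi+P^\mu\D_\mu\Psi=\F$ treated in \cite{Sh} are also of this type. For $\mathcal D=\D+\frac12P$ they become
$$
\mathcal D^\mu\mathcal D_\mu\Psi=\F+\big(\tfrac12\D^\mu P_\mu+\tfrac14P^\mu P_\mu\big)\Psi .
$$

\subsection{Nonzero data}
If the data of $\Psi$ do not vanish, we keep the contribution of $\pa B$ when integrating \eqref{eq:divergence}. This adds to the right hand side of \eqref{eq:main} the term
$$
\int_{\pa B}r^{-1}\,\ov v\cdot n\,dS+\int_{\mathbb S^2}\big(\ov\phi+r\,\ov{\pa_t\phi}\big)\big(s_*(\omega)\omega\big)\,d\omega .
$$
Here $n$ and $dS$ are the Euclidean outer normal and area element, and $W=(w,v)$ and $\phi$ are given by \eqref{eq:current}. This term involves $\Psi$ only through the values of $\Psi$ and $\D\Psi$ on the sphere $\{s=s_*\}\subset\Sigma$.

\section{An open question}

The last section of \cite{KR} discusses the two ways in which the cone can become singular: generators can cross, and conjugate points can form. Crossings do not affect Theorem \ref{thm:main}, because we never used the injectivity of $\exp_p$. One simply integrates along each generator all the way to $\Sigma$, even after it has left the boundary of the causal past of $p$. At a conjugate point, on the other hand, $\rho$ vanishes and $\U$ is unbounded. Our argument does not decide whether some form of \eqref{eq:main} survives beyond such points.

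\end{document}
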